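\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Khintchine's problem in $L^1$]
{Khintchine's problem in $L^1$\\ via largest prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
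We determine the modulus of continuity that an integrable function on the circle
needs in order that $N^{-1}\sum_{n\le N}f(nx)\to\int f$ almost everywhere, as
Khintchine conjectured. The proof groups the dilates $f(nx)$ by the largest prime
factor of $n$ and truncates the groups. This yields a sharp weak-type $(1,1)$
inequality.

We show that convergence holds whenever
\[
 \int_0^{1/2}\frac{\norm{f(\cdot+h)-f}_1}{h\log(1/h)}\,dh<\infty,
\]
and that every modulus of continuity violating this condition admits a bounded
counterexample. This is the $L^1$ counterpart of Koksma's double-logarithmic
criterion in $L^2$. A pointwise form of the condition covers all Riemann
integrable functions and gives the exact criterion in every $L^p$, $p<\infty$.
For sets, we show that the conjecture holds for all unions of arcs of prescribed
lengths $\rho_i$, with $\sum\rho_i<1$, if and only if
$\sum\rho_i\log\log(16/\rho_i)<\infty$. The same criteria are exact along the
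primes, along the powers, along polynomials with two distinct roots, and along
the lacunary sequence $(2j+1)2^j$.
\end{abstract}

\maketitle

\section{Introduction}

Give $\T=\R/\Z$ its Lebesgue probability measure. For a strictly increasing
sequence $(n_j)$ of positive integers and $f\in L^1(\T)$, put
\[
 A_Nf(x)=\frac1N\sum_{j\le N}f(n_jx),\qquad \Delta_hf(x)=f(x+h)-f(x).
\]
We say that $f$ \emph{obeys the strong law} if $A_Nf\to\int f$ almost everywhere.
In this introduction $n_j=j$ unless another sequence is named.

Riemann integrable functions obey the strong law along every sequence
\cite{Weyl}. Khintchine \cite{Khintchine} conjectured that for $n_j=j$ the
indicator of any measurable set does too, and the conjecture is usually stated
for all $f\in L^1(\T)$. Marstrand \cite{Marstrand} refuted it with an open set.
What remains of the problem is to find the regularity under which it is true.

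In $L^2$, Koksma \cite{Koksma} proved the strong law when
$\sum_{m\ne0}|\widehat f(m)|^2\sum_{d\mid m}d^{-1}<\infty$, and hence when
\begin{equation}\label{eq:koksma}
 \sum_{|m|\ge3}|\widehat f(m)|^2\log\log|m|<\infty .
\end{equation}
Bourgain \cite{Bourgain} remarked that this is essentially optimal. Berkes and
Weber \cite{BW} proved that no weight $w(m)=o(\log\log m)$ suffices if $w$ is
submultiplicative and bounded in mean, and left open whether these two
assumptions are needed. Along lacunary sequences, Erd\H os \cite{Erdos} and
Matsuyama \cite{Matsuyama} proved the strong law for double-logarithmic Fourier
tails, and Ho \cite{Ho} recently showed that Matsuyama's exponent is optimal. Ho
also asked where the boundary lies between Riemann integrable functions and
bounded counterexamples, and what happens when the ratios $n_{j+1}/n_j$ are
bounded above as well as below.

These criteria all rest on Parseval's identity. As the survey
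\cite[Section~3]{ABT} points out, no criterion of comparable precision has been
known in $L^1$. Approximating $f$ by step functions and estimating the error in
norm gives the strong law under Dini's condition
$\int_0^{1/2}\norm{\Delta_hf}_1\,dh/h<\infty$. This requires a modulus that
decays like a power of $\log(1/h)$. We show that a power of $\log\log(1/h)$ is
enough, and we find the exact threshold.

\subsection{Main results}

A \emph{modulus of continuity} is a continuous, nondecreasing, subadditive
function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Our central result is the
case $p=1$ of the following theorem.

\begin{theorem}[Exact criterion]\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item A function $f\in L^p(\T)$ obeys the strong law if
\begin{equation}\label{eq:main}
 \int_0^{1/2}\frac{\norm{\Delta_hf}_p^p}{h\log(1/h)}\,dh<\infty .
\end{equation}
\item Let $\eps>0$, and let $\omega$ be a modulus of continuity with
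$\int_0^{1/2}\frac{\omega(h)^p}{h\log(1/h)}\,dh=\infty$. Then there is a
function $0\le f\le1$ with $\int f<\eps$ and
$\norm{\Delta_hf}_p\ll\omega(|h|)$ such that $\limsup_NA_Nf=1$ almost
everywhere.
\end{enumerate}
\end{theorem}

In particular, the bound $\norm{\Delta_hf}_1\ll(\log\log(1/h))^{-c}$ implies the
strong law exactly when $c>1$. For $p=2$, condition \eqref{eq:main} is
equivalent to \eqref{eq:koksma}, so that case of (a) is due to Koksma. The
construction in (b) also removes both assumptions from the theorem of Berkes and
Weber (Remark~\ref{rem:BW}).

Part (a) follows from a local criterion. For $\eps>0$ define
\[
 D_\eps f(x)=\int_{-1/2}^{1/2}
 \frac{\bigl(|f(x+h)-f(x)|-\eps\bigr)_+}{|h|\log(1/|h|)}\,dh .
\]

\begin{theorem}[Local criterion]\label{thm:local}
Let $f\in L^1(\T)$. Suppose that $D_\eps f<\infty$ almost everywhere for every
$\eps>0$, and that $D_Kf\in L^1(\T)$ for some $K>0$. Then $f$ obeys the strong
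law.
\end{theorem}

The second hypothesis is automatic for bounded $f$, and $D_\eps f$ is finite at
every point of continuity. So one condition accounts for the Riemann integrable
functions, for Koksma's class \eqref{eq:koksma}, and for the new class in $L^1$.
Unbounded functions are controlled by the next inequality.

\begin{theorem}[Weak-type inequality]\label{thm:weak}
Let $g=\sum_ia_i\1_{I_i}$, where $a_i\ge0$ and the $I_i$ are arcs. Then for
every $\lambda>0$,
\[
 \bigl|\{\sup_NA_Ng>\lambda\}\bigr|
 \ll\frac1\lambda\sum_ia_i|I_i|\log\log\frac{16}{|I_i|}.
\]
\end{theorem}

The double logarithm cannot be reduced. Indeed, it gives the exact answer for
open sets in terms of the lengths of their arcs.

\begin{theorem}[Unions of arcs]\label{thm:arcs}
Let $\rho_i>0$ and $\sum_i\rho_i<1$.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_i\rho_i\log\log(16/\rho_i)<\infty$, then $\1_B$ obeys the strong
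law for every union $B$ of open arcs of lengths $\rho_i$.
\item If this series diverges, there is such a union $B$ with
$\limsup_NA_N\1_B=1$ almost everywhere.
\end{enumerate}
\end{theorem}

Unions of arcs with rapidly decreasing lengths were studied by Baker
\cite{Baker}. For $n_j=j$, part (a) can also be deduced from \eqref{eq:koksma}.
The new point is that it has an exact converse.

\begin{theorem}[Other sequences]\label{thm:other}
Theorems \ref{thm:main}(a), \ref{thm:local}, \ref{thm:weak} and
\ref{thm:arcs}(a) hold for each of the following strictly increasing sequences
of positive integers:
\begin{enumerate}[label=(\roman*)]
\item $n_j=j^d$, where $d\ge1$ is an integer;
\item the primes;
\item $n_j=P(j)$, where $P\in\Z[X]$ has at least two distinct complex roots;
\item any lacunary sequence, that is, one with $\inf_jn_{j+1}/n_j>1$.
\end{enumerate}
Theorems \ref{thm:main}(b) and \ref{thm:arcs}(b) hold whenever $n_{2j}\ll n_j$,
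and thus in cases (i)--(iii). They also hold for $n_j=(2j+1)2^j$.
\end{theorem}

So the boundary Ho asked about is the same for lacunary sequences as in
Khintchine's problem, and it is attained by a sequence whose ratios tend to $2$.
Qualitative counterexamples along perturbed powers such as $2^j+1$ were obtained
by Guo and Zhang \cite{GZ}.

\subsection{Overview of the proof}

The main work is to prove Theorem~\ref{thm:weak} for a function $g\ge0$ that
depends on the first $M$ binary digits of $x$. We normalize $\lambda=1$ and aim
for the bound $\norm g_1\log M$. Only $N=2^j$ with $j\ll M$ matter, so a union
bound over these $j$ gives $\norm g_1M$.

\runin{Three ranges.}
Suppose that the terms $g(nx)$, $n\le N$, were orthogonal after centering, up to
a factor $M$. Values of $g$ above $N$ are rarely sampled at all. Values below
$N/M^2$ can be handled by a second moment. The remaining values are estimated in
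$L^1$, and a given value falls in this middle range for only $O(\log M)$ choices
of $j$. This would give the desired bound. But the loss in orthogonality is
governed by the number of divisors of a frequency, and this can be far larger
than any power of $M$.

\runin{The largest prime factor.}
A frequency of size $2^{O(M)}$ has only $O(M)$ \emph{prime} divisors. We
therefore write $n=mp$, with $p$ the largest prime factor of $n$, and regard the
sum over $m$ as a single function $S$ evaluated at $px$. Different primes give
terms that are orthogonal up to $O(M)$, and this remains true after $S$ is
truncated. We apply the three ranges to $S$. The multiplicative structure of $g$
then affects only the distribution of the values of $S$, about which we need
nothing beyond its mean and maximum.

\runin{Keeping a single logarithm.}
There are about $\log M$ dyadic ranges for $\log p$, and each could cost a
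factor $\log M$. To prevent this we sort the values of $g$ by the size of their
logarithm. If $\log p$ is much larger than both $\log g$ and $\log M$, the middle
range is empty. If $\log p$ is much smaller than $\log g$, then either $N<g$, or
$n$ is a smooth number and so is rare. Essentially one range of $\log p$
survives.

\runin{General functions and counterexamples.}
To estimate $A_Nf$ we approximate $f$ using $N^{\eta}$ binary digits, with
$\eta$ small. The hypothesis makes the errors summable. The approximation
telescopes into bounded increments, which equidistribute, and large increments,
to which the weak-type inequality applies. In the other direction, with
$e^{O(T)}$ digits we build a set of measure about $1/T$ that captures most of the
points $nx$, $n\le N$, for some $N$ with $\log N\asymp T$. This is where the
threshold is attained.

\runin{Relation to earlier arguments.}
Truncation followed by a second moment along geometric subsequences is the method
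of Etemadi \cite{Etemadi}. Paying for a middle range in $L^1$ is familiar from
estimates near $L^1$ for singular maximal functions \cite{STW}. Counting divisors
in second moments goes back to Koksma, and splitting off the largest prime factor
is standard for random multiplicative functions \cite{Harper}. Our
counterexamples use smooth numbers in a short multiplicative window, following
Marstrand and Bourgain; see also Quas and Wierdl \cite{QW}. They are assembled
from stages of small success probability, as in \cite{Ho}.

\runin{Organization.}
Section~\ref{sec:steps} isolates two properties of a sequence, and
Section~\ref{sec:primes} verifies them for $n_j=j^d$. Section~\ref{sec:conv}
deduces the convergence theorems from these properties.
Section~\ref{sec:counter} contains the counterexamples, Section~\ref{sec:other}
treats the remaining sequences, and Section~\ref{sec:questions} lists some
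questions.

\section{Step functions and almost orthogonality}\label{sec:steps}

Implied constants may depend on the sequence $(n_j)$. We write $\Var$ for total
variation on $\T$. If $g$ is constant on the dyadic intervals of length $2^{-M}$,
then
\begin{equation}\label{eq:step}
 \norm g_\infty\le2^M\norm g_1,\qquad \Var g\le2^{M+1}\norm g_1 .
\end{equation}
For $k\ge0$ put $M_k=2^{2^k}$. A function has \emph{level $k$} if it is constant
on the dyadic intervals of length $2^{-M_k}$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $\mathcal N$ be a finite set of positive integers and let $H$ be a positive
integer. Suppose that no integer has more than $\Lambda$ representations $nh$
with $n\in\mathcal N$ and $1\le h\le H$. If $\Var F_n\le V$ for all
$n\in\mathcal N$, then
\[
 \Bigl\lVert\sum_{n\in\mathcal N}\Bigl(F_n(nx)-\int F_n\Bigr)\Bigr\rVert_2
 \le\Bigl(\Lambda\sum_{n\in\mathcal N}\norm{F_n}_2^2\Bigr)^{1/2}
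 +|\mathcal N|\,VH^{-1/2}.
\]
\end{lemma}

\begin{proof}
Keep first the frequencies $0<|h|\le H$ of each $F_n$. Every Fourier coefficient
of the resulting sum has at most $\Lambda$ terms, so Cauchy--Schwarz and Parseval
give the first term. Since $|\widehat{F_n}(h)|\le V/(2\pi|h|)$, the rest of each
$F_n$ has norm at most $VH^{-1/2}$.
\end{proof}

\begin{lemma}[Short and long averages]\label{lem:ends}
Let $(n_j)$ be arbitrary and let $g\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $g>N$ wherever $g\ne0$, then $A_1g,\dots,A_Ng$ all vanish outside a set
of measure at most $\norm g_1$.
\item If $g$ is constant on the dyadic intervals of length $2^{-M}$, then
$\sup_{j>8M}A_{2^j}g\le\norm g_1+G$ for a function $G$ with
$\norm G_2^2\ll4^{-M}\norm g_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exceptional set in (a) has measure at most $N|\{g\ne0\}|\le\norm g_1$. For
(b), Lemma~\ref{lem:orth} with $\Lambda=H=\lceil\sqrt N\rceil$ and
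\eqref{eq:step} give
$\norm{A_Ng-\int g}_2\ll2^MN^{-1/4}\norm g_1$. Take
$G^2=\sum_{j>8M}|A_{2^j}g-\int g|^2$.
\end{proof}

\begin{definition}\label{def:adm}
The sequence $(n_j)$ is \emph{admissible} if there is a constant $C$ with the
following two properties, for every $k\ge0$.
\begin{enumerate}[label=(\Alph*)]
\item If $g\ge0$ has level $k$ and $\norm g_1\le1$, then there are a set $X$ and
functions $U,G\ge0$ such that
\begin{gather*}
 \sup_{j\ge0}A_{2^j}g\le C\norm g_1+U+G\quad\text{outside }X,\\
 |X|+\norm U_1\le C2^k\norm g_1,\qquad\norm G_2^2\le C\norm g_1 .
\end{gather*}
\item If $\psi$ has level $k$, $|\psi|\le1$, $N\ge4$ and
$u=2^{-k}\log_2N\ge1$, then
\[
 \Bigl|A_N\psi-\int\psi\Bigr|\le\frac Cu+R
 \quad\text{for a function $R$ with}\quad\norm R_2\le\frac C{(\log N)^2}.
\]
\end{enumerate}
\end{definition}

To verify (A), we may split $g$ into $n$ nonnegative pieces of level $k$,
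provided that each piece $g'$ satisfies (A) with the stronger bound
$\norm G_2^2\ll\norm{g'}_1/n$. This follows from Cauchy--Schwarz.

\section{The largest prime factor}\label{sec:primes}

In this section $n_j=j^d$ and $p$ denotes a prime. Khintchine's problem is the
case $d=1$. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. We
use Chebyshev's upper bound for primes and the estimate
\begin{equation}\label{eq:smooth}
 \#\{n\le y:P^+(n)\le z\}\ll y\exp\Bigl(-\frac{\log y}{2\log z}\Bigr)
 \qquad(y\ge1,\ z\ge2);
\end{equation}
see \cite[Theorem III.5.1]{Tenenbaum}, the case $y<z$ being trivial. If
$\mathcal N\subset\{p^d:p\le N\}$, then an integer $p^dh$ with $h\le H$ has at
most $\log_2(N^dH)$ prime factors. So Lemma~\ref{lem:orth} applies with
\begin{equation}\label{eq:Lambda}
 \Lambda=\log_2(N^dH).
\end{equation}

\begin{proposition}[Main estimate]\label{prop:A}
The sequence $n_j=j^d$ has property \textup{(A)}.
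\end{proposition}

\begin{proof}
Put $M=M_k$ and $\ell=2^k=\log_2M$. By \eqref{eq:step} we have
$g\le2^M=2^{2^\ell}$.

\runin{Height classes.}
Split $g$ into its restrictions to $\{g\le2\}$, which we call class $c=0$, and to
the sets $\{2^{2^{c-1}}<g\le2^{2^c}\}$, $1\le c\le\ell$. It suffices to treat one
class $c$ and to obtain $\norm G_2^2\ll\norm g_1/\ell$. From now on $g$ denotes
this piece.

Lemma~\ref{lem:ends} disposes of $j>8M$, and of $j\le2^{c-1}$ when $c\ge1$. We
include $g$ itself in $U$, which takes care of $j=0$. All sums over $j$ below are
restricted to
\begin{equation}\label{eq:jrange}
 2^{c-1}<j\le8M .
\end{equation}

\runin{Grouping the terms.}
For $1\le i\le j$ let $\mathcal P_i$ be the set of primes in $(2^{i-1},2^i]$.
Attach to the pair $(i,j)$ the integers $a\ge0$ and $b\ge1$ defined by
\[
 2^{a-1}<i\le2^a,\qquad b=j-i+1 .
\]
Then $a\le\ell+3$ and
\begin{equation}\label{eq:Pi}
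 |\mathcal P_i|\ll2^i/i\ll2^{j-a-b}.
\end{equation}
For fixed $(a,b)$, the value of $j$ determines $i$, and at most $2^a$ values of
$j$ occur. Define
\[
 S_{a,b}(x)=\sum_{\substack{m\le2^b\\P^+(m)\le2^{2^a}}}g(m^dx).
\]
Writing each $n\in(1,2^j]$ as $mp$ with $p=P^+(n)$, we obtain
\begin{equation}\label{eq:group}
 A_{2^j}g(x)\le g(x)+2^{-j}\sum_{i\le j}\sum_{p\in\mathcal P_i}S_{a,b}(p^dx).
\end{equation}
It is essential that $S_{a,b}$ depends on $(i,j)$ only through $(a,b)$. We have
$S_{a,b}\le2^{b+2^c}$, and \eqref{eq:smooth} gives
\begin{equation}\label{eq:sigma}
 \sigma_{a,b}:=2^{-a-b}\norm{S_{a,b}}_1\ll2^{-a}e^{-b/2^{a+1}}\norm g_1 .
\end{equation}
Consequently, for every real $B$,
\begin{equation}\label{eq:sigmasum}
 \sum_{b>B}\sigma_{a,b}\ll e^{-B/2^{a+1}}\norm g_1,
 \qquad
 \sum_{a\le\ell+3}\ \sum_b\sigma_{a,b}\ll\ell\norm g_1 .
\end{equation}
Put $\tau_j=2^j/M^2$. In \eqref{eq:group} we bound $S=S_{a,b}$ by
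\[
 S\le S\1_{\{S>2^j\}}+S\1_{\{\tau_j<S\le2^j\}}+\min(S,\tau_j).
\]

\runin{Large values.}
The first part vanishes outside the union of the sets
$\{x:S_{a,b}(p^dx)>2^j\}$, which we add to $X$. By \eqref{eq:Pi} and
\eqref{eq:sigmasum}, this union has measure
\[
 \ll\sum_{a,b}2^{-a-b}\sum_j2^j\,|\{S_{a,b}>2^j\}|
 \le2\sum_{a,b}\sigma_{a,b}\ll\ell\norm g_1 .
\]

\runin{Middle values.}
We add to $U$ the sum over all $j$ of the contributions of the second part. For
fixed $(a,b)$, a given value of $S_{a,b}$ lies in $(\tau_j,2^j]$ for at most
$\min(2^a,2\ell+1)$ of the values of $j$ that occur. By \eqref{eq:Pi}, the added
function has $L^1$ norm
\begin{equation}\label{eq:middle}
 \ll\sum_{a,b}\min(2^a,\ell)\,\sigma_{a,b},
\end{equation}
where the sum is over those $(a,b)$ that make a nonzero contribution.

The terms with $2^a\le12\ell$ total $O(\ell\norm g_1)$ by \eqref{eq:sigmasum}.
Suppose that $2^a>12\ell$ and that $(a,b)$ contributes through the pair $(i,j)$.
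Then $\tau_j<2^{b+2^c}$, so
\[
 2^{a-1}<i=j-b+1<2^c+2\ell+1<2^c+2^{a-2}.
\]
Hence $a\le c+1$. Also $b>2^{c-1}-2^a$ by \eqref{eq:jrange}. By
\eqref{eq:sigmasum}, these terms of \eqref{eq:middle} total
\[
 \ll\ell\sum_{a\le c+1}\exp(-2^{c-a-2})\norm g_1\ll\ell\norm g_1 .
\]

\runin{Small values.}
Put $F_{i,j}=\min(S_{a,b},\tau_j)$. Since $2^{a+1}<4i$, the mean of the third
contribution to \eqref{eq:group} is
\[
 2^{-j}\sum_{i\le j}|\mathcal P_i|\int F_{i,j}
 \ll\sum_{i\le j}\frac1i\,e^{-(j-i)/(4i)}\norm g_1\ll\norm g_1 ,
\]
where the last step uses $e^{-j/(4i)}\ll i/j$. It remains to estimate
\[
 R_j(x)=2^{-j}\sum_{i\le j}\sum_{p\in\mathcal P_i}
 \Bigl(F_{i,j}(p^dx)-\int F_{i,j}\Bigr).
\]
Truncation does not increase variation, and $b\le8M$. So \eqref{eq:step} gives
\[
 \Var F_{i,j}\le2^{b(d+1)}\Var g\le2^{O(M)}\norm g_1 .
\]
Apply Lemma~\ref{lem:orth} with $H=2^{C'M}$, where $C'$ is a large integer
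depending on $d$. By \eqref{eq:Lambda} we have $\Lambda\ll M$, and therefore
\[
 \norm{R_j}_2^2\ll M\sum_{i\le j}2^{-j-a-b}\norm{F_{i,j}}_2^2
 +4^{-M}\norm g_1^2 .
\]
For every $s\ge0$, summing two geometric series gives
$\sum_{j\in\Z}2^{-j}\min(s,\tau_j)^2\le4s/M^2$. Thus
\[
 \sum_j\norm{R_j}_2^2
 \ll\frac1M\sum_{a,b}\sigma_{a,b}+M4^{-M}\norm g_1
 \ll\frac\ell M\norm g_1\ll\frac{\norm g_1}\ell .
\]
Adding $(\sum_j|R_j|^2)^{1/2}$ to $G$ completes the proof.
\end{proof}

\begin{lemma}[Bounded step functions]\label{lem:B}
The sequence $n_j=j^d$ has property \textup{(B)}.
\end{lemma}

\begin{proof}
Put $M=M_k$, $z=(M\log_2N)^5$ and $\psi_0=\psi-\int\psi$. Since
$u\le\log_2N$, we have
\[
 \frac{\log N}{\log z}\gg\min\Bigl(u,\frac{\log N}{\log\log N}\Bigr)\gg\sqrt u .
\]
By \eqref{eq:smooth}, the integers $n\le N$ with $P^+(n)\le z$ contribute
$O(1/u)$ to $A_N\psi_0$ at every point. The others contribute
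\[
 \frac1N\sum_{z<p\le N}F_p(p^dx),\qquad
 F_p(x)=\sum_{\substack{m\le N/p\\P^+(m)\le p}}\psi_0(m^dx).
\]
Here $\int F_p=0$, $\norm{F_p}_2\le2N/p$ and $\Var F_p\le N^{d+1}2^{M+1}$. Take
$H=(N^{d+2}2^{M+1})^2$ in Lemma~\ref{lem:orth}. By \eqref{eq:Lambda}, this
contribution has $L^2$ norm
\[
 \ll\Bigl(\frac{M+\log N}z\Bigr)^{1/2}+\frac1N\ll(\log N)^{-2}.\qedhere
\]
\end{proof}

\section{The convergence theorems}\label{sec:conv}

In this section $(n_j)$ is any admissible sequence, and $C$ is the constant in
Definition~\ref{def:adm}.

\begin{proposition}[Summing the levels]\label{prop:weak}
If $g_k\ge0$ has level $k$ for each $k$, then
\[
 \Bigl|\Bigl\{\sup_NA_N\sum_kg_k>\lambda\Bigr\}\Bigr|
 \ll\frac1\lambda\sum_k2^k\norm{g_k}_1\qquad(\lambda>0).
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $\lambda=2(C+2)$. We may also assume that
$\Sigma=\sum_k2^k\norm{g_k}_1\le1$, since otherwise the bound is trivial. Let
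$X_k,U_k,G_k$ be given by (A). Then
$\sum_k(|X_k|+\norm{U_k}_1)\le C\Sigma$, and Cauchy--Schwarz gives
\[
 \Bigl\lVert\sum_kG_k\Bigr\rVert_2^2
 \le C\Bigl(\sum_k\norm{g_k}_1^{1/2}\Bigr)^2\le2C\Sigma .
\]
So outside a set of measure $O(\Sigma)$, the point $x$ lies in no $X_k$ and both
$\sum_kU_k(x)$ and $\sum_kG_k(x)$ are at most $1$. At such a point
$\sup_jA_{2^j}\sum_kg_k\le C+2$. Finally, $A_Ng\le2A_{2^j}g$ when $g\ge0$ and
$2^{j-1}<N\le2^j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:arcs}(a)]
Up to endpoints, an arc $I$ is covered by two dyadic intervals of length at most
$2|I|$. Their indicators have level $k$ for some $k$ with
$2^k\ll\log\log(16/|I|)$. So Theorem~\ref{thm:weak} follows from
Proposition~\ref{prop:weak}.

Now let $B=\bigcup_iI_i$ and $B_r=\bigcup_{i\le r}I_i$. The function $\1_{B_r}$
obeys the strong law by Weyl's theorem, and
$0\le\1_B-\1_{B_r}\le\sum_{i>r}\1_{I_i}$. By Theorem~\ref{thm:weak},
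$\sup_NA_N(\1_B-\1_{B_r})\to0$ in measure as $r\to\infty$. Hence $\1_B$ obeys the
strong law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Composing $f$ with a $1$-Lipschitz function does not increase $D_\eps f$. We may
therefore assume that $f\ge0$. Fix $\eps>0$, and choose a set $\Gamma$ with
$|\Gamma^c|\le\eps/K$ on which $D_\eps f$ is bounded.

\runin{Choosing the approximations.}
For $m\ge1$ let $Q_m(x)$ be the dyadic interval of length $2^{-m}$ containing
$x$, and put
\[
 o_{m,\eps}(x)=2^m\int_{Q_m(x)}\bigl(|f(y)-f(x)|-\eps\bigr)_+\,dy .
\]
The sum of $2^m/m$ over $1\le m\le\log_2(1/|h|)$ is
$\ll(|h|\log(1/|h|))^{-1}$. Hence $\sum_mo_{m,\eps}/m\ll D_\eps f$, and the same
holds with $K$ in place of $\eps$. So the numbers
\[
 \alpha_m=\int_\Gamma o_{m,\eps}+\int_\T o_{m,K}
\]
satisfy $\sum_m\alpha_m/m<\infty$. For $k\ge1$ choose $m_k\in(M_{k-1},M_k]$ to
minimize $\alpha_m$. The sum of $1/m$ over this range is $\gg2^k$, so
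$\sum_k2^k\alpha_{m_k}<\infty$.

Let $f_k(x)$ be the mean of $f$ over $Q_{m_k}(x)$. Let $Y_k$ be the union of the
dyadic intervals of length $2^{-m_k}$ in which $\Gamma$ has density less than
$1/2$. Then $f_k$ and $\1_{Y_k}$ have level $k$, and $|Y_k|\le2\eps/K$. Put
\[
 e_k=(|f-f_k|-K)_+,\qquad e_k'=(|f-f_k|-2\eps)_+\1_{Y_k^c}.
\]
Jensen's inequality gives $e_k\le o_{m_k,K}$. If $Q$ is a dyadic interval of
length $2^{-m_k}$ outside $Y_k$ and $x,y\in Q$, it also gives
\[
 e_k'(y)\le\bigl(|f(y)-f(x)|-\eps\bigr)_++o_{m_k,\eps}(x).
\]
Integrating over $y\in Q$ and averaging over $x\in Q\cap\Gamma$ yields
$\int_Qe_k'\le4\int_{Q\cap\Gamma}o_{m_k,\eps}$. Altogether,
\begin{equation}\label{eq:errors}
 |f-f_k|\le2\eps+K\1_{Y_k}+e_k+e_k',
 \qquad\sum_k2^k\bigl(\norm{e_k}_1+\norm{e_k'}_1\bigr)<\infty .
\end{equation}

\runin{The approximation error.}
Fix $\theta>1$ and $u\ge1$, and put $N_t=\lceil\theta^t\rceil$. For large $t$,
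let $k(t)$ be the largest $k$ with $u2^k\le\log_2N_t$. Each $k$ equals $k(t)$ for
$O_{u,\theta}(2^k)$ values of $t$. By \eqref{eq:errors}, the functions
$A_{N_t}(e_{k(t)}+e_{k(t)}')$ have summable $L^1$ norms, so they tend to $0$
almost everywhere. Apply (B) to $\1_{Y_{k(t)}}$. The remainders have norms
$O_\theta(t^{-2})$, so they too tend to $0$ almost everywhere. Thus
\begin{equation}\label{eq:first}
 \limsup_t|A_{N_t}(f-f_{k(t)})|\le4\eps+CK/u\qquad\text{a.e.}
\end{equation}

\runin{The approximating function.}
For $i\ge2$ write $f_i-f_{i-1}=\psi_i+g_i$, where $\psi_i$ is the truncation of
$f_i-f_{i-1}$ to $[-2K,2K]$. Both pieces have level $i$. Since
$|g_i|\le e_i+e_{i-1}$, we have $\sum_i2^i\norm{g_i}_1<\infty$. For
$k>k_0\ge1$,
\begin{align*}
 A_Nf_k-\int f={}&\Bigl(A_Nf_{k_0}-\int f_{k_0}\Bigr)
 +\sum_{k_0<i\le k}\Bigl(A_N\psi_i-\int\psi_i\Bigr)\\
 &+\sum_{k_0<i\le k}\Bigl(A_Ng_i-\int g_i\Bigr).
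\end{align*}
Take $N=N_t$ and $k=k(t)$. The first term tends to $0$ almost everywhere by
Weyl's theorem. By (B), the second is at most
\[
 2K\sum_{i\le k}\frac{C2^{i-k}}u\le\frac{4CK}u
\]
in absolute value, apart from a remainder of $L^2$ norm
$O_{K,\theta}(t^{-2}\log t)$. This remainder tends to $0$ almost everywhere. The
third term is bounded in absolute value by
\[
 \sup_NA_N\sum_{i>k_0}|g_i|+\sum_{i>k_0}\norm{g_i}_1 ,
\]
which does not depend on $t$ and tends to $0$ in measure as $k_0\to\infty$, by
Proposition~\ref{prop:weak}. Together with \eqref{eq:first}, this proves
\[
 \limsup_t\Bigl|A_{N_t}f-\int f\Bigr|\le4\eps+5CK/u\qquad\text{a.e.}
\]
Let $u\to\infty$ and $\eps\to0$ along sequences. Then $A_{N_t}f\to\int f$ almost
everywhere. Since $NA_Nf$ is nondecreasing in $N$, all limit points of $A_Nf(x)$
lie in $[\theta^{-1}\int f,\theta\int f]$ for almost every $x$. Now let
$\theta\to1$.
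\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We have $(s-\eps)_+\le\eps^{1-p}s^p$ for $s\ge0$. So \eqref{eq:main} implies
$D_\eps f\in L^1(\T)$ for every $\eps>0$, and Theorem~\ref{thm:local} applies.
\end{proof}

\section{Sharpness}\label{sec:counter}

We treat two cases together.
\begin{itemize}
\item If $n_{2j}\ll n_j$, put $y_j=n_j$ and $\Phi(n)=\log n$.
\item If $n_j=(2j+1)2^j$, put $y_j=2j+1$ and let $\Phi(n)$ be the logarithm of
the odd part of $n$.
\end{itemize}
In both cases $\Phi(mn)=\Phi(m)+\Phi(n)$ and $\Phi(n_j)=\log y_j$. The sequence
$(y_j)$ is increasing and satisfies $y_{2j}\le C_0y_j$ for some $C_0>1$.
Moreover, if $y_j\le Z$, then $n_j$ divides
\[
 \Omega_Z=2^{\lfloor Z\rfloor}\operatorname{lcm}(1,\dots,\lfloor Z\rfloor).
\]

Given $0<\eta<1$, choose an integer $q$ with $2^{1-q}\le\eta$ and put
$\gamma(\eta)=q\log C_0$. If $y_N\le e^s<y_{N+1}$ and $j\ge\eta N$, then
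$e^s<y_{2N}\le C_0^qy_j$. Therefore
\begin{equation}\label{eq:window}
 e^{s-\gamma(\eta)}\le y_j\le e^s\qquad(\eta N\le j\le N).
\end{equation}

\begin{lemma}[One stage]\label{lem:stage}
Let $0<\eta<1$, $T\ge\max(4,\gamma(\eta),\log y_1)$ and $e^{-T}\le\beta\le1$.
There are a random set $E\subset\T$, taking finitely many values, and a fixed set
$X$ with $|X|\le e^{-T}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The set $E$ is a finite union of arcs of length at least $\exp(-e^{5T})$,
and $|E|\le\beta\gamma(\eta)/T$.
\item For each $x\notin X$, with probability at least $\beta/5$ there is an $N$
such that $y_{N+1}>e^T$ and $A_N\1_E(x)\ge1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=e^{2T}$ and $D=\lceil4Z\rceil$. Let $v^*$ be the $D$th power of the
product of the primes up to $Z$, and let $\mathcal V$ be its set of divisors.
Then
\[
 e^{2T}\le|\mathcal V|\le v^*\le4^{ZD}\le\exp(6Z^2).
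\]
Let $\mathcal V'$ consist of the multiples of $\Omega_Z$ in $\mathcal V$. The
number $\Omega_Z$ has at most $2Z$ prime factors, counted with multiplicity. So
the proportion of $\mathcal V$ outside $\mathcal V'$ is at most
$2Z/(D+1)\le1/2$.

Write $\gamma=\gamma(\eta)$. By averaging over $t\in[0,T)$, choose $t$ so that
\[
 \mathcal W=\{v\in\mathcal V:\Phi(v)\in[t,t+\gamma]+T\Z\}
\]
has at most $|\mathcal V|\gamma/T$ elements. Divide $\T$ into $J=|\mathcal V|^3$
equal arcs. Choose $\lfloor\beta|\mathcal V|^2\rfloor$ of them uniformly at
random without replacement, and call their union $W$. Put
\[
 E=\bigcup_{v\in\mathcal W}\{y\in\T:vy\in W\}.
\]
Then $|E|\le|\mathcal W||W|\le\beta\gamma/T$. The set $E$ is a union of arcs of
length at least $1/(Jv^*)\ge\exp(-24e^{4T})\ge\exp(-e^{5T})$. This proves (a).

Let $X$ be the set of $x$ for which two of the points $vx$, $v\in\mathcal V$, lie
in the same one of the $J$ arcs. Then $|X|\le|\mathcal V|^2/J\le e^{-T}$. For
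$x\notin X$, the probability that $vx\in W$ for some $v\in\mathcal V'$ is at
least
\[
 1-\Bigl(1-\frac{|\mathcal V|}{2J}\Bigr)^{\lfloor\beta|\mathcal V|^2\rfloor}
 \ge1-e^{-\beta/4}\ge\frac\beta5 .
\]
Suppose that such a $v$ exists. Choose $s\in[T,2T)$ with
$\Phi(v)-s\equiv t\pmod T$, and choose $N$ with $y_N\le e^s<y_{N+1}$. Let
$\eta N\le j\le N$. Then $n_j$ divides $v$, and \eqref{eq:window} shows that
$v/n_j\in\mathcal W$. Since $(v/n_j)(n_jx)=vx\in W$, we get $n_jx\in E$. This
proves (b).
\end{proof}

For $k\ge0$ put $\delta_k=\exp(-e^{2^k})$.

\begin{proposition}[All stages]\label{prop:stages}
Let $\mu_k\ge0$ and $\sum_k2^k\mu_k=\infty$. Then there are sets $E_k$ with
$|E_k|\le\mu_k$, each a finite and possibly empty union of arcs of length at
least $\delta_k$, such that $E=\bigcup_kE_k$ satisfies
$\limsup_NA_N\1_E=1$ almost everywhere.
\end{proposition}

\begin{proof}
Put $T_k=2^{k-3}$, so that $\exp(-e^{5T_k})\ge\delta_k$. For fixed $r\ge2$, the
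numbers
\[
 \beta_{k,r}=\min\bigl(1,T_k\mu_k/\gamma(1/r)\bigr)
\]
have divergent sum over $k$. This remains true after we drop those smaller than
$e^{-T_k}$. We can therefore choose disjoint finite sets of indices
$\mathcal K_2,\mathcal K_3,\dots$ with
$\sum_{k\in\mathcal K_r}\beta_{k,r}\ge1$, such that Lemma~\ref{lem:stage} applies
with $(\eta,T,\beta)=(1/r,T_k,\beta_{k,r})$ for every $k\in\mathcal K_r$. Choose
the resulting sets $E_k$ independently, and let $E_k$ be empty for all other $k$.

Almost every $x$ lies in only finitely many of the exceptional sets. For such an
$x$, the second Borel--Cantelli lemma shows that almost surely the event in
Lemma~\ref{lem:stage}(b) occurs for infinitely many $k$. Along these $k$ we have
$r\to\infty$ and $N\to\infty$, so $\limsup_NA_N\1_E(x)=1$. By Fubini's theorem,
some choice of the sets works for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}(b)]
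Let $2\mu_k$ be the sum of the $\rho_i$ that lie in $(\delta_{k+1},\delta_k]$.
These $\rho_i$ satisfy $\log\log(16/\rho_i)\ll2^k$, so
$\sum_k2^k\mu_k=\infty$. Take the sets $E_k$ of Proposition~\ref{prop:stages}.
Cover the components of $E_k$ one at a time by laying arcs with these lengths end
to end. Each component has length at least $\delta_k$, so it uses up at most
twice its length, and the supply is sufficient. Place the unused arcs anywhere.
The union $B$ contains $\bigcup_kE_k$ up to a countable set, which proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Since $\int_{\delta_{k+1}}^{\delta_k}\frac{dh}{h\log(1/h)}=2^k$, the hypothesis
gives $\sum_k2^k\omega(\delta_k)^p=\infty$. Choose $k_0$ with
$3\omega(\delta_{k_0+1})^p<\eps$, and put
\[
 \mu_k=\omega(\delta_{k+1})^p-\omega(\delta_{k+2})^p\quad(k\ge k_0),
 \qquad\mu_k=0\quad(k<k_0).
\]
Then
$2\sum_k2^k\mu_k\ge\sum_{k\ge k_0}2^k\omega(\delta_{k+1})^p=\infty$. With the
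sets $E_k$ of Proposition~\ref{prop:stages}, define
\[
 \varphi_k(x)=\bigl(1-\operatorname{dist}(x,E_k)/\delta_k\bigr)_+,
 \qquad f=\sup_k\varphi_k ,
\]
where $\varphi_k=0$ if $E_k$ is empty. Then $\1_E\le f\le1$, so
$\limsup_NA_Nf=1$ almost everywhere. The support of $\varphi_k$ has measure at
most $3\mu_k$. Hence $\int f<\eps$, and for $h>0$,
\begin{equation}\label{eq:modulus}
 \norm{\Delta_hf}_p^p\le\sum_k\norm{\Delta_h\varphi_k}_p^p
 \le6\sum_k\mu_k\min(1,h/\delta_k)^p .
\end{equation}
The $\mu_k$ with $\delta_{k+1}\le h$ add up to at most $\omega(h)^p$. If
$h<\delta_{k+1}$, subadditivity gives
$\omega(\delta_{k+1})h/\delta_{k+1}\le2\omega(h)$, so
\[
 \mu_k(h/\delta_k)^p\le(2\omega(h))^p\,\delta_{k+1}/\delta_k .
\]
Since $\sum_k\delta_{k+1}/\delta_k<\infty$, we conclude that
$\norm{\Delta_hf}_p\ll_p\omega(h)$.
\end{proof}

\begin{remark}[The question of Berkes and Weber]\label{rem:BW}
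Let $w(m)=o(\log\log m)$ be any nonnegative weight, and put
$w^*(y)=\max_{m\le y}w(m)$. Then $w^*(\delta_k^{-2})=o(2^k)$. Take
$\mu_k=2^{-k}$ for $k$ in an infinite set of large indices and $\mu_k=0$
otherwise, with the set so sparse that
$\sum_k\mu_kw^*(\delta_k^{-2})<\infty$. The function $f$ defined above has
$\int f<1$ and does not obey the strong law. By \eqref{eq:modulus} with $p=2$,
\[
 \sum_{|m|\ge y}|\widehat f(m)|^2\ll\sup_{0<h\le1/y}\norm{\Delta_hf}_2^2
 \ll\sum_k\mu_k\min\bigl(1,(y\delta_k)^{-2}\bigr).
\]
We have $(y\delta_k)^{-2}\le1/y$ for $y\ge\delta_k^{-2}$. Partial summation now
gives
\[
 \sum_{m\ne0}|\widehat f(m)|^2w(|m|)
 \ll_w\sum_k\mu_k\bigl(1+w^*(\delta_k^{-2})\bigr)<\infty .
\]
So \cite[Theorem~1]{BW} holds with no regularity assumption on $w$, and with a
bounded counterexample.
\end{remark}

\section{Primes, polynomials and lacunary sequences}\label{sec:other}

For the remaining sequences the grouping of Section~\ref{sec:primes} is not
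needed. They are almost orthogonal once a few terms have been removed, in the
following sense.
\begin{enumerate}[label=(Q)]
\item There is $C_1\ge1$ such that, for all integers $N\ge2$,
$L\ge\max(2,\log_2N)$ and $r\ge1$, there is a set
$\mathcal B\subset\{1,\dots,N\}$ with $|\mathcal B|\le C_1Nr^{-2}$ for which no
integer has more than $L^{C_1r}$ representations $n_jh$ with $j\le N$,
$j\notin\mathcal B$ and $1\le h\le2^L$.
\end{enumerate}

\begin{lemma}[A sufficient condition]\label{lem:Q}
Every sequence with property \textup{(Q)} is admissible.
\end{lemma}

\begin{proof}
Put $M=M_k$ and $\ell=2^k$, and let $g$ have level $k$. Apply (Q) with
$L=4(M+\lceil\log_2N\rceil)$, and Lemma~\ref{lem:orth} with $H=2^L$. Using
\eqref{eq:step}, we get
\begin{equation}\label{eq:Qsplit}
 \begin{gathered}
 A_Ng=\frac1N\sum_{j\in\mathcal B}g(n_jx)
 +\Bigl(1-\frac{|\mathcal B|}N\Bigr)\int g+R,\\
 \norm R_2^2\le\frac{4L^{C_1r}}N\norm g_2^2 .
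 \end{gathered}
\end{equation}

For (B), take $r=\lfloor\log N/(2C_1\log L)\rfloor$. As in Lemma~\ref{lem:B}, we
have $r+1\gg\sqrt u$. If $r=0$, then $u\ll1$ and (B) is trivial. Otherwise
\eqref{eq:Qsplit} gives $|A_N\psi-\int\psi|\le2C_1r^{-2}+|R|$ with
$\norm R_2\le2N^{-1/4}$, which is enough.

For (A), split $g$ into its restrictions $g_0$ to $\{g\le1\}$ and $g_s$ to
$\{2^{s-1}<g\le2^s\}$, $1\le s\le M$. For each piece we need
$\norm G_2^2\ll\norm{g_s}_1/M$. Lemma~\ref{lem:ends} disposes of $j<s$ and of
$j>8M$. Put $C_2=14C_1$. The averages $A_{2^j}g_s$ with $s\le j<s+C_2\ell$ go
into $U$, at a cost of $O(\ell\norm{g_s}_1)$.

For $s+C_2\ell\le j\le8M$, use \eqref{eq:Qsplit} with $N=2^j$ and
$r=\lfloor(j-s)/(C_2\ell)\rfloor$. The sums over $\mathcal B$ also go into $U$.
Their total norm is $\ll\ell\sum_rr^{-2}\norm{g_s}_1\ll\ell\norm{g_s}_1$. In this
range $L\le36M\le M^7$, so $L^{C_1r}\le2^{(j-s)/2}$. Since
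$\norm{g_s}_2^2\le2^s\norm{g_s}_1$, the remainders $R=R_j$ satisfy
\[
 \sum_j\norm{R_j}_2^2\ll\sum_{j\ge s+C_2\ell}2^{-(j-s)/2}\norm{g_s}_1
 \ll M^{-7}\norm{g_s}_1 .
\]
We add $(\sum_j|R_j|^2)^{1/2}$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
The counterexamples were constructed in Section~\ref{sec:counter}, and case (i)
follows from Sections \ref{sec:primes} and~\ref{sec:conv}. It remains to verify
(Q) in cases (ii)--(iv).

For a lacunary sequence take $\mathcal B=\emptyset$. If $m=n_jh$ with
$h\le2^L$, then $n_j\in[2^{-L}m,m]$, and this interval contains $O(L)$ terms. For
the primes we again take $\mathcal B=\emptyset$. In this case $m\le2^{O(L)}$, so
$m$ has $O(L)$ prime factors.

Now let $n_j=P(j)$. We may assume that $2\le r<\log_2N$ and that $N$ is large.
Indeed, for $r=1$ we can take $\mathcal B=\{1,\dots,N\}$, and in the other
excluded cases $\mathcal B=\emptyset$ works once $C_1$ is large. Let $Q$ be the
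product of the distinct nonconstant irreducible factors of $P$ in $\Z[X]$. It is
primitive, has nonzero discriminant, and has degree at least $2$. By the theorem
of Nagell and Ore \cite{Nagell}, the number of roots of such a polynomial modulo
a prime power is at most a constant $C_Q$.

Let $\mathcal B$ be the set of $j\le N$ for which $Q(j)$ has no divisor $e\ge N$
with at most $r$ distinct prime factors. Suppose that $m=n_jh$ with
$j\notin\mathcal B$ and $h\le2^L$. Then $m\le2^{O(L)}$, and $j$ is a root of $Q$
modulo some such divisor $e$ of $m$. There are at most $(1+\log_2m)^r$ choices
for $e$. Each gives at most $C_Q^r$ values of $j\le N$, because $e\ge N$. So $m$
has at most $L^{O(r)}$ representations.

To bound $|\mathcal B|$, discard the $O(Nr^{-2})$ indices $j<N^{7/8}$. For the
others, $|Q(j)|\ge N^{3/2}$. If such a $j$ is in $\mathcal B$, then the $r$
largest prime powers exactly dividing $Q(j)$ have product less than $N$. The
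remaining ones are therefore at most $N^{1/r}$, and their product exceeds
$N^{1/2}$. Writing $\Lambda_0$ for the von Mangoldt function, we get
\[
 Z(j):=\sum_{\substack{q\le N^{1/r}\\q\mid Q(j)}}\Lambda_0(q)\ge\tfrac12\log N .
\]
On the other hand, $\operatorname{lcm}(q,q')\le N$ for $q,q'\le N^{1/r}$, so
\[
 \sum_{j\le N}Z(j)^2\ll N\sum_{q,q'\le N^{1/r}}
 \frac{\Lambda_0(q)\Lambda_0(q')}{\operatorname{lcm}(q,q')}
 \ll N\Bigl(\frac{\log N}r\Bigr)^2 .
\]
Hence $|\mathcal B|\ll Nr^{-2}$.
\end{proof}

\section{Further questions}\label{sec:questions}

Our criteria are exact for classes given by a modulus of continuity or by lengths
of arcs. They are not necessary for an individual function. For example, Koksma's
arithmetic condition holds for every $f\in L^2$ with spectrum in the primes,
however rough $f$ may be. Is there an arithmetic refinement of \eqref{eq:main}
for $p=1$?

One can also ask which $L^1$ moduli force the strong law along \emph{every}
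increasing sequence. Dini's condition is sufficient, and
Theorem~\ref{thm:main}(b) gives a necessary condition. We have not determined the
threshold between them.

Among lacunary sequences, $(2j+1)2^j$ needs the full strength of
\eqref{eq:main}, while $2^j$ needs no regularity at all, by Birkhoff's theorem.
The sequence $2^j+1$ admits counterexamples \cite{GZ}, so it needs some
regularity. We do not know how much.

\end{document}
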